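\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\DeclareMathOperator{\cat}{CAT}
\DeclareMathOperator{\dist}{dist}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{Outline}{Outline}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bnd}{\partial}
\newcommand{\hP}{\widehat{P}}
\renewcommand{\epsilon}{\varepsilon}

\title{Path connectivity of boundaries of relatively hyperbolic CAT(0) groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

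\begin{document}

\begin{abstract}
Ben-Zvi proved that a 1-ended CAT(0) group with isolated flats has a path connected visual boundary. We extend this to 1-ended CAT(0) groups which are hyperbolic relative to arbitrary subgroups. The boundary is path connected whenever the peripheral limit sets are, and we give a finer criterion which is exact under a mild hypothesis on edge groups. We also show that the answer can depend on the action: there is a group with one CAT(0) boundary which is path connected and another which is not. This answers a question of Ben-Zvi and Kropholler.
\end{abstract}

\maketitle

\section{Introduction}

Let a group $G$ act geometrically on a proper $\cat(0)$ space $X$. The visual boundary $\bnd X$ is connected exactly when $G$ is 1-ended. This paper is about the next degree of connectivity.

\begin{question}\label{question}
Suppose $G$ is 1-ended. What determines whether $\bnd X$ is path connected? Is it determined by $G$ alone?
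\end{question}

If $G$ is hyperbolic, then $\bnd X$ is locally connected \cite{BM91,Bow99,Swa96}, and hence path connected. If $X$ has isolated flats, local connectivity can fail, and Hruska and Ruane determined when it does \cite{HR17}. Ben-Zvi proved that such a boundary is nevertheless always path connected \cite{BZ19}. In the other direction, the group of Croke and Kleiner \cite{CK00} has a boundary which is not path connected \cite{CMT06}, and further examples appear in \cite{BK19}.

A group with isolated flats is hyperbolic relative to virtually abelian subgroups \cite{HK05}. Our first theorem allows arbitrary peripheral subgroups, and does not require them to act cocompactly on convex subspaces. We write $\Lambda P\subset\bnd X$ for the limit set of a subgroup $P$. Peripheral subgroups are always infinite and proper.

\begin{customthm}{\ref{thm main}}
Let $G$ be a 1-ended group which acts geometrically on a $\cat(0)$ space $X$ and is hyperbolic relative to $\bP$. Suppose that for each $P\in\bP$, either
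\begin{enumerate}
\item $\Lambda P$ is path connected, or
\item $P$ is 1-ended and $G$ does not split relative to $\bP$ over a subgroup of $P$.
\end{enumerate}
Then $\bnd X$ is path connected.
\end{customthm}

The limit set of a flat is a sphere, so this contains Ben-Zvi's theorem. Condition (1) holds for every action if $P$ has linear divergence, for instance if $P$ is a product of two infinite groups (Corollary \ref{cor divergence}).

Neither condition is necessary, because a path can leave $\Lambda P$ and come back. To account for this we use the \emph{edge groups} of $P$. These are the stabilizers in $P$ of the components of the Bowditch boundary minus the fixed point of $P$. The \emph{peripheral model} $\hP$ is a compact space made from $\Lambda P$ by adding a Cayley graph for each coset of an edge group (Definition \ref{def model}). It depends only on the edge groups and on the action of $P$.

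\begin{customthm}{\ref{thm criterion}}
Let $G$ be a 1-ended group which acts geometrically on a $\cat(0)$ space $X$ and is hyperbolic relative to $\bP$. Each of the following conditions implies the next:
\begin{enumerate}
\item for every $P\in\bP$ and every compact $F\subset\hP\setminus\Lambda P$, the set $\Lambda P$ lies in one path component of $\hP\setminus F$;
\item $\bnd X$ is path connected;
\item each $\Lambda P$ lies in one path component of $\bnd X$;
\item each $\hP$ is path connected.
\end{enumerate}
All four are equivalent under the following hypothesis.
\begin{itemize}
\item[$(*)$] Every edge group $H\le P$ with more than one end has an element $h$ of infinite order such that $H\cdot\{h^{+\infty},h^{-\infty}\}$ lies in one path component of $\Lambda P$.
\end{itemize}
\end{customthm}

Hypothesis $(*)$ holds, for example, if each edge group is 1-ended or lies in a subgroup of $P$ with path connected limit set. We have not been able to remove it, though we know of no case with $P$ 1-ended in which it fails. For local connectivity the models give an exact criterion whenever the peripheral subgroups are 1-ended (Theorem \ref{thm lc}).

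One would like a criterion that mentions only the group. Ben-Zvi and Kropholler showed that a group can have two non-homeomorphic $n$-connected boundaries, and asked whether it can have one boundary which is $n$-connected and one which is not \cite{BK19}. We show that it can, for every $n\geq 0$. In particular there is no purely algebraic answer to Question \ref{question}, even among relatively hyperbolic groups.

\begin{customthm}{\ref{thm action}}
The group
\[G_0=\langle a,b,c,d,t_1,t_2\mid [a,b]=[b,c]=[c,d]=1,\ [a,c]=[t_1,t_2]\rangle\]
acts geometrically on two 2-dimensional $\cat(0)$ spaces, one with path connected boundary and one without. For every $n\ge0$, the group $G_0\times\Z^n$ has a $\cat(0)$ boundary which is $n$-connected and one which is not.
\end{customthm}

Several ingredients come from earlier work. We rely on the theorem of Dasgupta and Hruska that connected Bowditch boundaries are locally connected \cite{DH22}. The comparison between a peripheral subgroup and the complement of its limit set was developed for flats in \cite{Ha17,HR17,BZ19}. The description of a boundary as an inverse limit of blow-ups of parabolic points is due to Tshishiku and Walsh \cite{TW20} and, in general, to de Souza \cite{dS20}. Our contribution there is to lift paths through this inverse limit, which replaces the block decompositions of \cite{BZ19}. The negative half of Theorem \ref{thm action} uses the unfolding technique of \cite{CK02} and the oscillation phenomenon of \cite{CMT06}. Path connectivity of $\bnd X$ implies semistability at infinity, but semistability of relatively hyperbolic groups is known in greater generality \cite{HM22}, and we claim nothing new about it.

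\begin{Outline}
Section \ref{sec examples} introduces the examples. Section \ref{sec boundaries} relates the visual and Bowditch boundaries, and Section \ref{sec models} constructs the peripheral models. The general theorems are proved in Section \ref{sec lifting}. Sections \ref{sec negative} and \ref{sec positive} treat the two actions of $G_0$.
\end{Outline}

\section{Key Examples}\label{sec examples}

\begin{example}\label{ex surface}
Let $P$ be a torsion-free 1-ended group acting geometrically on a $\cat(0)$ space $Y$, and let $1\ne h\in P$. Let $\Sigma$ be a hyperbolic one-holed torus with geodesic boundary, whose boundary length is the translation length of $h$. Glue $\bnd\Sigma$ to $Y/P$ along the image of an axis of $h$. The result has fundamental group
\[G=P\ast_{h=[t_1,t_2]}F(t_1,t_2).\]
Its universal cover $X$ is a tree of copies of $Y$ and $\widetilde\Sigma$ glued along geodesic lines. Thus $X$ is $\cat(0)$ and $Y$ is convex in $X$ \cite[II.11]{BH99}.

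The free group $F(t_1,t_2)$ is hyperbolic relative to $\langle[t_1,t_2]\rangle$, so $G$ is hyperbolic relative to the conjugates of $P$ by Dahmani's combination theorem \cite[Theorem 0.1]{Dah03}. Also $G$ is 1-ended. Indeed, in a splitting over the trivial group $P$ fixes a vertex. So does $F(t_1,t_2)$, since it is freely indecomposable relative to $[t_1,t_2]$. Both vertices are fixed by $h$, so they coincide.

For $P=\Z^2$ the space $X$ has isolated flats. For $P=F_2\times\Z$ or $F_2\times F_2$ it does not, but $\bnd X$ is path connected by Theorem \ref{thm main}.
\end{example}

\begin{example}\label{ex CK}
Let $P_0=\langle a,b,c,d\mid[a,b],[b,c],[c,d]\rangle$ be the Croke--Kleiner group and let $0<\alpha\le\pi/2$. Take two unit square tori, with sides $a,b$ and $c,d$. Take a third torus made from a rhombus with unit sides $b,c$ whose positive directions meet at angle $\alpha$. Glue the three along the loops $b$ and $c$, and let $Y_\alpha$ be the universal cover. We identify its vertices with the elements of $P_0$.

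The lifts of the third torus are flat planes, called \emph{walls}. They are joined in the pattern of a tree by \emph{strips} isometric to $[0,1]\times\R$. An \emph{$a$-strip} is crossed by $a$-edges and its two sides are $b$-lines. A \emph{$d$-strip} is crossed by $d$-edges and its two sides are $c$-lines. The two boundary points of a strip are its \emph{poles}. A \emph{$b$-block} is a component of the union of the walls and the $a$-strips. It is convex and is the product of a tree with a line in the $b$-direction. The \emph{$c$-blocks} are defined in the same way from the $d$-strips.

The element $h=[a,c]$ preserves a $b$-block, so it has an axis in that block. When $\alpha=\pi/2$ we take the axis in the Cayley tree of $\langle a,c\rangle$. Example \ref{ex surface} now gives a space $X_\alpha\supset Y_\alpha$ on which $G_0$ acts geometrically. No surface meets the interior of a $d$-strip, so every $d$-strip separates $X_\alpha$. We will show that $\bnd X_{\pi/2}$ is path connected and that $\bnd X_{\pi/3}$ is not.
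\end{example}

\section{The Visual and Bowditch Boundaries}\label{sec boundaries}

In Sections \ref{sec boundaries}--\ref{sec lifting}, $G$ is a 1-ended group acting geometrically on a proper $\cat(0)$ space $X$ with basepoint $x_0$, and $\overline X=X\cup\bnd X$ has the cone topology. We assume $G$ is hyperbolic relative to a conjugation-invariant family $\bP$ of infinite proper subgroups. If $\bP$ is empty, our results reduce to the theorem on hyperbolic groups quoted above, so we assume it is not.

Let $M$ be the Bowditch boundary \cite{Bow12}, and let $\rho$ be a metric on the compactification $\overline G=G\cup M$. Every point of $M$ is conical or parabolic. If $z$ is conical, there are $h_n\in G$ such that $h_nz$ and $h_n$ converge to different points of $M$. The countably many parabolic points correspond to the members of $\bP$. If $P\in\bP$ fixes $p$, then $P$ accumulates only at $p$, and it acts properly and cocompactly on $M\setminus\{p\}$.

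\begin{thm}\label{thm background}
The following hold.
\begin{enumerate}
\item \cite[Map Theorem]{Ger12} There is $\lambda\in(0,1)$ with the following property. Give each edge of the Cayley graph of $G$ at distance $n$ from $1$ the length $\lambda^n$. Then the inclusion $G\to(\overline G,\rho)$ is uniformly continuous for the resulting metric.
\item \cite[Theorem 1.1]{DH22} If $M$ is connected, then it is locally connected. In that case the fixed point of $P\in\bP$ is a cut point if and only if $G$ splits relative to $\bP$ over a subgroup of $P$.
\item \cite[Lemma 4.15]{DS05} Each $P\in\bP$ is finitely generated and undistorted, and geodesics between points of $Px_0$ stay uniformly close to $Px_0$.
\end{enumerate}
\end{thm}

The map in the next two lemmas is the one found by Tran \cite{Tran13}. We construct it directly because we need the convergence statement as well.

\begin{lem}\label{lem contraction}
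There is a continuous equivariant surjection $\pi\colon\bnd X\to M$ such that $g_nx_0\to\xi$ implies $g_n\to\pi(\xi)$. If $g_nx_0\to\xi$, and $K\subset M$ is a compact set containing no accumulation point of $(g_n^{-1})$, then $g_n\pi^{-1}(K)\to\xi$ uniformly.
\end{lem}

\begin{proof}
Choose $\phi\colon X\to G$ with $\dist(x,\phi(x)x_0)$ bounded. The image under $\phi$ of a geodesic is tracked by an edge path which is a uniform quasigeodesic, and so has $O(n)$ edges within distance $n$ of $1$. Since $\sum n\lambda^n$ converges, Theorem \ref{thm background}(1) gives a function $\epsilon(R)\to0$ such that
\begin{equation}\label{eq visibility}
\operatorname{diam}_\rho\phi(\gamma)\le\epsilon(R)\quad\text{for every geodesic $\gamma$ missing }B(x_0,R).
\end{equation}
(This is Karlsson's argument \cite{Kar03}.) Hence $\phi$ has a limit $\pi(\xi)\in M$ along the ray from $x_0$ to $\xi$. If two geodesics from $x_0$ are within distance $1$ at time $R+2$, then the images of their tails together have diameter at most $3\epsilon(R)$. So $\phi\cup\pi\colon\overline X\to\overline G$ is continuous at every point of $\bnd X$. It follows that $\pi$ is continuous and equivariant, and it is onto because $G$ is dense in $\overline G$.

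In the last statement, $\rho(g_n^{-1},K)$ is bounded below for large $n$. By \eqref{eq visibility} there is $R$ such that every ray from $g_n^{-1}x_0$ to a point $\eta\in\pi^{-1}(K)$ meets $B(x_0,R)$. So the ray from $x_0$ to $g_n\eta$ meets $B(g_nx_0,R)$. The claim follows from convexity of the metric.
\end{proof}

Since $\bnd X$ is connected, $M$ is a nondegenerate Peano continuum. In particular it has uncountably many conical points, and its connected open subsets are path connected.

\begin{lem}\label{lem fibers}
The fiber of $\pi$ over a conical point is a single point. The fiber over the fixed point $p$ of $P\in\bP$ is $\Lambda P$.
\end{lem}

\begin{proof}
Let $z$ be conical, with $h_n$ as above. Choose a compact neighborhood $K$ of $\lim h_nz$ which misses $\lim h_n$. Then $\pi^{-1}(z)\subset h_n^{-1}\pi^{-1}(K)$ for large $n$. By Lemma \ref{lem contraction}, a subsequence of these sets converges to a point.

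Clearly $\Lambda P\subset\pi^{-1}(p)$. Conversely, let $\pi(\xi)=p$. Choose $g_n$ with $g_nx_0\to\xi$ and $(g_n^{-1})$ convergent, and choose a conical point $z\neq\lim g_n^{-1}$. Then $g_n\pi^{-1}(z)\to\xi$. Write $g_nz\in h_nK$, with $h_n\in P$ and $K\subset M\setminus\{p\}$ compact. Since $g_nz\to p$, we may assume that $h_nx_0$ converges to a point of $\Lambda P$. By Lemma \ref{lem contraction} this point is $\xi$.
\end{proof}

\section{Peripheral Models}\label{sec models}

Fix $P\in\bP$ with fixed point $p$, and let $\Omega=M\setminus\{p\}$. The components of $\Omega$ are open. Since $P$ acts cocompactly, they fall into finitely many orbits, represented by $U_1,\dots,U_k$, and the stabilizer $H_i$ of $U_i$ acts properly and cocompactly on $U_i$. So $H_i$ is finitely generated. It is infinite, because $M$ is connected and therefore $U_i$ is not compact.

We call $H_1,\dots,H_k$ the \emph{edge groups} of $P$. If $p$ is not a cut point, then $P$ is the only edge group. Otherwise they are the edge groups next to $P$ in the maximal peripheral splitting \cite[Theorem 1.2]{DH22}, although we will not use this.

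\begin{defn}[Peripheral model]\label{def model}
Choose a finite generating set for each $H_i$. Let $\Gamma_P$ be the graph with vertex set $P\times\{1,\dots,k\}$ and an edge from $(g,i)$ to $(gs,i)$ for each generator $s$ of $H_i$. Its components are Cayley graphs of the edge groups, one for each coset $gH_i$. Map $\Gamma_P$ to $X$ by sending $(g,i)$ to $gx_0$ and edges to geodesics. The \emph{peripheral model} is the compact metrizable space
\[\hP=\Gamma_P\cup\Lambda P,\]
in which a sequence in $\Gamma_P$ converges to $\xi\in\Lambda P$ when its image in $\overline X$ does. We say that $\hP$ is \emph{path connected at infinity} if $\Lambda P$ lies in one path component of $\hP\setminus F$ for every compact $F\subset\Gamma_P$.
\end{defn}

We compare $\hP$ with the quotient $Z_P=\Omega\cup\Lambda P$ of $\bnd X$ in which every fiber of $\pi$ except $\Lambda P$ is collapsed to a point.

\begin{lem}\label{lem ZP}
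The space $Z_P$ is compact and metrizable. Let $K\subset\Omega$ be compact, and let $y_n\in g_nK$ with $g_n\in P$. Then $y_n$ converges to $\xi\in\Lambda P$ in $Z_P$ if and only if $g_nx_0\to\xi$.
\end{lem}

\begin{proof}
For the first claim we check that the equivalence relation is closed. Suppose $\xi_n\ne\eta_n$ are equivalent and converge to $\xi$ and $\eta$. Then $\pi(\xi)=\pi(\eta)$, and we may assume this point is $p$. The points $\pi(\xi_n)=\pi(\eta_n)$ lie in translates of a fixed compact subset of $\Omega$ by elements of $P$ tending to infinity. Lemma \ref{lem contraction}, applied to a subsequence, gives $\xi=\eta$.

If $g_nx_0\to\xi$, then $y_n\to\xi$ by Lemma \ref{lem contraction}. If $y_n\to\xi$, then $g_n$ leaves every finite set, and by the previous sentence $\xi$ is the only accumulation point of $g_nx_0$.
\end{proof}

For each $i$, choose a connected open set $K_i$ with compact closure in $U_i$ such that $H_iK_i=U_i$, and a point $y_i\in K_i$. Define an equivariant map $\Gamma_P\to\Omega$ by sending $(g,i)$ to $gy_i$ and edges to paths. By Lemma \ref{lem ZP}, it extends by the identity on $\Lambda P$ to a continuous map
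\[f\colon\hP\to Z_P.\]
Paths can also be moved in the other direction.

\begin{lem}\label{lem shadow}
There is a constant $C$ such that every path $\sigma$ in $Z_P$ has a \emph{shadow} $\sigma'$, which is a path in $\hP$ with these properties:
\begin{enumerate}
\item if $\sigma(t)\in\Lambda P$, then $\sigma'(t)=\sigma(t)$;
\item if $\sigma(t)\in\Omega$, then $\sigma'(t)$ lies within distance $C$ in $\Gamma_P$ of a vertex $(g,i)$ with $\sigma(t)\in gK_i$.
\end{enumerate}
If $\sigma(0)=f(v)$ for a vertex $v$, we can take $\sigma'(0)=v$.
\end{lem}

\begin{proof}
Each component of $\sigma^{-1}(\Omega)$ has a locally finite subdivision into compact intervals $J_m$ with $\sigma(J_m)\subset g_mK_i$, for a single $i$. The elements $g_m^{-1}g_{m+1}$ belong to the finite set $\{h\in H_i:hK_i\cap K_i\neq\emptyset\}$. On $J_m$, let $\sigma'$ follow a shortest edge path from $(g_m,i)$ to $(g_{m+1},i)$, or be constant if $J_m$ is the last interval. This gives (2), and we may choose the first vertex to be $v$. Continuity at points of $\sigma^{-1}(\Lambda P)$ follows from (2) and Lemma \ref{lem ZP}.
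\end{proof}

Next we show that $\Lambda P$ can be reached from every component of $\Gamma_P$.

\begin{lem}\label{lem rays}
The Cayley graph of an infinite finitely generated subgroup $H\le G$ contains edge rays $\beta,\beta'$ from $1$ which converge to distinct points of $\bnd X$.
\end{lem}

\begin{proof}
If $h\in H$ has infinite order, use periodic rays through the positive and the negative powers of $h$. They converge to the ends $h^{\pm\infty}$ of an axis. By the recent preprint \cite[Theorem 1.1]{HIJKW26} such an $h$ always exists, but we can do without that result.

Suppose $H$ is a torsion group. Amenable subgroups of $G$ are virtually abelian \cite{AB98}, so $H$ is not amenable. Orbits in $X$ grow at most exponentially, so Kesten's criterion shows that the simple random walk on $H$ has positive speed $\ell$ in $X$. By \cite[Theorem 2.1]{KM99}, for almost every sample path $(w_n)$ there is a geodesic ray $r$ with $\dist(w_nx_0,r(\ell n))=o(n)$. Thus almost every sample path converges. If the limit were almost surely a single point, then $H$ would fix it, and its Busemann function would define a nonzero homomorphism $H\to\R$. This is impossible, so two sample paths have distinct limits.
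\end{proof}

\begin{lem}\label{lem escape}
Let $\beta,\beta'$ be as in Lemma \ref{lem rays} for $H_i$, regarded as rays in $\Gamma_P$ from $(1,i)$. Let $F\subset\Gamma_P$ be compact. For all but finitely many $g\in P$, one of $g\beta$ and $g\beta'$ misses $F$.
\end{lem}

\begin{proof}
We may assume $F$ is a finite subgraph. If the vertices $g\beta(s)$ and $g\beta'(t)$ lie in $F$, then the distance between the images of $\beta(s)$ and $\beta'(t)$ in $X$ is bounded in terms of $F$. The two rays have distinct limits, so only finitely many pairs $(s,t)$ are possible. Each pair allows only finitely many $g$.
\end{proof}

\begin{prop}\label{prop local}
Suppose $\hP$ is path connected at infinity. Then every neighborhood $V$ of $p$ in $M$ contains a neighborhood $V'$ of $p$ such that any two points of $Z_P$ over $V'$ are joined by a path in $Z_P$ over $V$.
\end{prop}

\begin{proof}
Choose a compact $F\subset\Gamma_P$ such that $f(\hP\setminus F)$ lies over $V$. By hypothesis, any two points of $\Lambda P$ are joined by a path over $V$. All but finitely many pairs $(g,i)$ have the property that $gK_i\subset V$ and that one of the two rays of Lemma \ref{lem escape} from $(g,i)$ misses $F$. Choose $V'$ to miss $gK_i$ for the exceptional pairs. A point of $V'\setminus\{p\}$ then lies in $gK_i$ for a non-exceptional pair. Join it to $gy_i$ inside $gK_i$, and follow the image of that ray to $\Lambda P$.
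\end{proof}

\section{Lifting Paths}\label{sec lifting}

The following theorem is the source of all our positive results.

\begin{thm}\label{thm lifting}
The following are equivalent:
\begin{enumerate}
\item for each $P\in\bP$, the model $\hP$ is path connected at infinity;
\item $\pi^{-1}(V)$ is path connected for every connected open set $V\subset M$;
\item each $\Lambda P$ lies in one path component of each of its neighborhoods in $\bnd X$.
\end{enumerate}
In particular, each of them implies that $\bnd X$ is path connected.
\end{thm}

\begin{proof}
Condition (2) implies (3), because the sets $\pi^{-1}(V)$, with $V$ a connected open neighborhood of $p$, form a neighborhood basis of $\Lambda P$. Assume (3), and let $F\subset\Gamma_P$ be compact. Choose a neighborhood $V$ of $p$ which misses $gK_i$ whenever $(g,i)$ is within distance $C$ of $F$. Two points of $\Lambda P$ are joined in $\pi^{-1}(V)$, and the shadow of the image of this path in $Z_P$ misses $F$. This proves (1).

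Now assume (1). Enumerate the parabolic points as $p_1,p_2,\dots$, with stabilizers $P_1,P_2,\dots$. Let $Z_n$ be the image of $\bnd X$ in $M\times Z_{P_1}\times\dots\times Z_{P_n}$, so that $Z_0=M$. With sum metrics, the projections $Z_{n+1}\to Z_n$ are $1$-Lipschitz. By Lemma \ref{lem fibers} the maps $\bnd X\to Z_n$ separate points, so by compactness
\[\bnd X=\varprojlim Z_n.\]
The map $Z_{n+1}\to Z_n$ is a homeomorphism away from $p_{n+1}$. Over an open subset of $M$ which misses $p_1,\dots,p_n$, we can identify $Z_n$ with $M$ and $Z_{n+1}$ with $Z_{P_{n+1}}$.

Let $\xi,\eta\in\pi^{-1}(V)$, and choose a path $\gamma_0\colon[0,1]\to V$ from $\pi(\xi)$ to $\pi(\eta)$. Choose $\delta>0$ such that the closed $2\delta$-neighborhood of $\gamma_0$ lies in $V$. We construct paths $\gamma_n$ in $Z_n$ joining the images of $\xi$ and $\eta$, such that the projection of $\gamma_{n+1}$ is uniformly within $2^{-n}\delta$ of $\gamma_n$.

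Given $\gamma_n$, let $W$ be an open neighborhood of $p=p_{n+1}$ which misses $p_1,\dots,p_n$ and has diameter less than $2^{-n}\delta$ in $Z_n$. Let $W'\subset W$ be an open neighborhood of $p$ as in Proposition \ref{prop local}. The compact set $\gamma_n^{-1}(p)$ is covered by the relative interiors in $[0,1]$ of finitely many disjoint closed intervals $J\subset\gamma_n^{-1}(W')$. Outside these interiors, $\gamma_n$ has a unique continuous lift to $Z_{n+1}$. At $0$ and $1$ we use the images of $\xi$ and $\eta$ as lifts. On each $J$, join the lifts of the two endpoints by a path over $W$. This defines $\gamma_{n+1}$.

For fixed $m$, the projections of the $\gamma_n$ to $Z_m$ converge uniformly. The limits are compatible, so they define a path in $\bnd X$ from $\xi$ to $\eta$. Its image in $M$ is within $2\delta$ of $\gamma_0$, and so lies in $V$.
\end{proof}

\begin{thm}\label{thm main}
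Suppose that for each $P\in\bP$, either $\Lambda P$ is path connected, or $P$ is 1-ended and $G$ does not split relative to $\bP$ over a subgroup of $P$. Then $\bnd X$ is path connected.
\end{thm}

\begin{proof}
We check that each $\hP$ is path connected at infinity. In the first case this is immediate. In the second, $\Gamma_P$ is a Cayley graph of $P$ by Theorem \ref{thm background}(2). By Theorem \ref{thm background}(3), the ray from $x_0$ to a point of $\Lambda P$ stays close to $Px_0$, so that point is the limit of an edge ray in $\Gamma_P$. Since $P$ is 1-ended, tails of two such rays can be joined outside any compact set.
\end{proof}

An infinite finitely generated group has \emph{linear divergence} if there are $A,\delta>0$ such that any elements $g,h$ are joined by an edge path of length at most $A(|g|+|h|)$ which misses the ball of radius $\delta\min(|g|,|h|)-A$ about $1$. Examples are products of two infinite groups and virtually abelian groups of rank at least two.

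\begin{corollary}\label{cor divergence}
If every $P\in\bP$ has linear divergence, then every $\cat(0)$ boundary of $G$ is path connected.
\end{corollary}

\begin{proof}
Let $\xi,\eta\in\Lambda P$. Choose points of $Px_0$ near the points at distance $R$ along the rays to $\xi$ and $\eta$. By Theorem \ref{thm background}(3) and linear divergence, for large $R$ they are joined by an $A'R$-Lipschitz path $\sigma_R\colon[0,1]\to X$ which stays uniformly close to $Px_0$ and misses $B(x_0,\delta'R)$. Here $A'$ and $\delta'>0$ do not depend on $R$. For $s\le\delta'R$, the radial projection of $\sigma_R$ to the sphere of radius $s$ is $(A's/\delta')$-Lipschitz. By the Arzel\`a--Ascoli theorem, along a subsequence these projections converge for every $s$. The limits define a path in $\Lambda P$ from $\xi$ to $\eta$, so Theorem \ref{thm main} applies.
\end{proof}

\begin{thm}\label{thm criterion}
Each of the following conditions implies the next:
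\begin{enumerate}
\item each $\hP$ is path connected at infinity;
\item $\bnd X$ is path connected;
\item each $\Lambda P$ lies in one path component of $\bnd X$;
\item each $\hP$ is path connected.
\end{enumerate}
If hypothesis $(*)$ of the introduction holds, then all four are equivalent.
\end{thm}

\begin{proof}
Theorem \ref{thm lifting} shows that (1) implies (2), and (2) clearly implies (3). Given (3), taking shadows shows that $\Lambda P$ lies in one path component of $\hP$. By Lemma \ref{lem rays}, every component of $\Gamma_P$ lies in that path component too.

Assume (4) and $(*)$, and let $F\subset\Gamma_P$ be compact. Only finitely many components of $\Gamma_P$ meet $F$. Using this and Lemma \ref{lem escape}, choose a compact $F'\supset F$ in $\Gamma_P$ with two properties. First, if $H_i$ is 1-ended, then any vertices $(g,i),(g',i)\notin F'$ in the same component are joined by a path missing $F$. Second, if $H_i$ has more than one end and $h$ is the element given by $(*)$, then every vertex $(g,i)\notin F'$ is joined to $gh^{+\infty}$ or $gh^{-\infty}$ by a path missing $F$.

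Let $\sigma$ be a path in $\hP$ between two points of $\Lambda P$. By uniform continuity, only finitely many components $(s,t)$ of $\sigma^{-1}(\Gamma_P)$ meet $\sigma^{-1}(F)$. In each of them choose $s'<t'$ such that $\sigma(s')=(g,i)$ and $\sigma(t')=(g',i)$ are vertices and $\sigma$ misses $F'$ on $(s,s']\cup[t',t)$. If $H_i$ is 1-ended, replace $\sigma|_{[s',t']}$ by a path in $\Gamma_P\setminus F$. Otherwise, join both vertices to points of $gH_i\cdot\{h^{+\infty},h^{-\infty}\}$ by paths missing $F$, and join those two points in $\Lambda P$ using $(*)$. The new path misses $F$, which proves (1).
\end{proof}

The models also detect local connectivity. For groups with isolated flats, the last sentence of the next theorem is due to Hruska and Ruane \cite{HR17}, and the use of connected fibers follows their argument.

\begin{thm}\label{thm lc}
Suppose every $P\in\bP$ is 1-ended. Then $\bnd X$ is locally connected if and only if every $\hP$ is. In particular, $\bnd X$ is locally connected if $G$ does not split relative to $\bP$ over a subgroup of any $P\in\bP$.
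\end{thm}

\begin{proof}
A compact metric space is locally connected if and only if, whenever $z_n\to z$, all but finitely many $z_n$ are joined to $z$ by paths which converge uniformly to $z$. In $\hP$ and $Z_P$ this only needs checking for $z\in\Lambda P$. By Lemma \ref{lem ZP}, it passes from $\hP$ to $Z_P$ by applying $f$ and moving within the sets $gK_i$. It passes back by taking shadows. So $\hP$ is locally connected if and only if $Z_P$ is.

If $\bnd X$ is locally connected, so is its quotient $Z_P$. Conversely, suppose every $Z_P$ is locally connected. The limit set of a 1-ended group is connected, so the closed maps $\bnd X\to M$ and $\bnd X\to Z_P$ have connected fibers. Each $\xi\in\bnd X$ is an entire fiber of one of these maps. The preimages of connected open neighborhoods of its image then form a basis of connected neighborhoods of $\xi$.

In the last statement, $\Gamma_P$ is a Cayley graph of $P$. Let $z_n\to\xi\in\Lambda P$ in $\hP$. The geodesic from $x_0$ to the image of $z_n$ in $\overline X$ is within distance $1$ of the ray to $\xi$ at some time $R_n\to\infty$. Follow this geodesic back to time $R_n$, cross over, and follow the ray out to $\xi$. These paths converge uniformly to $\xi$ and stay uniformly close to $Px_0$. Edge paths which track them give the required paths in $\hP$.
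\end{proof}

\section{A Boundary Which Is Not Path Connected}\label{sec negative}

In this section $X=X_{\pi/3}$ and $Y=Y_{\pi/3}$. We find a nested sequence of $d$-strips whose poles oscillate, whichever pole of each strip is chosen.

Let $\epsilon_n=(-1)^n$ for $n\ge0$. Given positive integers $k_n$, define vertices
\[v_0=1,\qquad v_{n+1}=v_n\,d\,a\,b^{\epsilon_nk_n}.\]
Let $S_n$ be the $d$-strip containing the edge $[v_n,v_nd]$. As basepoint $x_0$ we take the vertex $c$, which lies on a side of $S_0$.

We unfold this path into the Euclidean plane. Consider the orthogonal unit vectors
\[u_n=\bigl(\tfrac{\sqrt3}{2},-\tfrac{\epsilon_n}{2}\bigr),\qquad\nu_n=\bigl(\tfrac12,\tfrac{\epsilon_n\sqrt3}{2}\bigr),\]
and the points
\[p_0=(0,1),\qquad p_n'=p_n+(1,0),\qquad p_n''=p_n'+\nu_n,\qquad p_{n+1}=p_n''+k_nu_n.\]
The points $p_n,p_n',p_n''$ will correspond to $v_n,v_nd,v_nda$, and the origin to $x_0$. Write $p_n'=(l_n,\epsilon_ns_nl_n)$. Then $l_0=s_0=1$, and
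\[l_{n+1}=B_n+\tfrac{\sqrt3}{2}k_n,\qquad s_{n+1}=\frac{k_n/2-A_n}{B_n+\sqrt3\,k_n/2},\]
where $A_n=s_nl_n+\frac{\sqrt3}{2}$ and $B_n=l_n+\frac32$.

\begin{lem}\label{lem slopes}
The $k_n$ can be chosen so that $\frac1{\sqrt3}>s_1>s_2>\dots$ and $s_n>\frac14$ for all $n$.
\end{lem}

\begin{proof}
If $s_n>0$, then as a function of $k_n$ the number $s_{n+1}$ is negative at $1$ and increases to $1/\sqrt3$. Choose $k_0$ so that $s_1>1/2$ and $l_1\ge10$.

Suppose $n\ge1$ and $1/4<s_n<1/\sqrt3$. Let $k_n$ be the largest integer for which $s_{n+1}<s_n$. Since $A_n<B_n/\sqrt3$, replacing $k_n$ by $k_n+1$ would increase $s_{n+1}$ by
\[\frac{B_n/2+\sqrt3A_n/2}{l_{n+1}\,(l_{n+1}+\sqrt3/2)}<\frac1{l_{n+1}}.\]
Hence $s_{n+1}>s_n-1/l_{n+1}>0$. This gives $k_n>2A_n>l_n/2$, and so $l_{n+1}>\frac75l_n$. By induction,
\[s_{n+1}>s_1-\sum_{m=2}^{n+1}\frac1{l_m}>\frac12-\frac1{10}\sum_{j\ge1}\Bigl(\frac57\Bigr)^j=\frac14.\qedhere\]
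\end{proof}

Fix such $k_n$. For each $m$ we identify four planar regions isometrically with subsets of $Y$, using the correspondence of vertices above.
\begin{enumerate}
\item The vertical strip between $p_m$ and $p_m'$ is identified with $S_m$, with the direction $(0,-\epsilon_m)$ corresponding to $c^{\epsilon_m}$.
\item The sector at $p_m'$ spanned by $(0,-\epsilon_m)$ and $u_m$ is identified with the sector of a wall at $v_md$ spanned by $c^{\epsilon_m}$ and $b^{\epsilon_m}$.
\item The strip parallel to $u_m$ between $p_m'$ and $p_m''$ is identified with the $a$-strip containing $[v_md,v_mda]$, with $u_m$ corresponding to $b^{\epsilon_m}$.
\item The sector at $p_{m+1}$ spanned by $-u_m$ and $(0,-\epsilon_{m+1})$ is identified with the sector of a wall at $v_{m+1}$ spanned by $b^{\epsilon_{m+1}}$ and $c^{\epsilon_{m+1}}$.
\end{enumerate}
All these sectors have angle $\pi/3$, and consecutive identifications agree along the common ray.

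\begin{lem}\label{lem poles}
Let $n\ge1$. The ray from $x_0$ to either pole of $S_{n+1}$ begins with a segment in $S_0$ of slope $\epsilon_ns_n$ and length at least $1$.
\end{lem}

\begin{proof}
Consider the planar segment from the origin to $p_n'$. Its slope is $\epsilon_ns_n$. By Lemma \ref{lem slopes}, the points $p_m,p_m',p_m''$ with $m<n$ lie strictly above its line when $\epsilon_m=1$, and strictly below when $\epsilon_m=-1$. The same holds for $p_n$. Since $s_n<1/\sqrt3$, the segment passes through the regions (1)--(4) in order for $m=0,\dots,n-1$, and then through region (1) for $m=n$.

It therefore defines a path in $Y$ from $x_0$ to $v_nd$. Any two consecutive pieces of this path form a straight segment in the union of a strip and an adjacent half of a wall, which is a convex flat subset of a block. So the path is a local geodesic, and hence a geodesic. It arrives at $v_nd$ inside $S_n$, at an angle of at least $\pi/2-\arctan s_n>\pi/3$ from both $c$-directions.

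A pole of $S_{n+1}$ is an end of the $c$-line through $v_{n+1}$. The ray from $v_nd$ to it lies in a $b$-block, where it makes a constant angle of $\pi/3$ or $2\pi/3$ with the $b$-direction. This ray begins by crossing the $a$-strip at $v_nd$, so it leaves $v_nd$ at an angle of at least $\pi/3$ from both $b$-directions.

In the link of $v_nd$ in $Y$, a path from the arriving direction to the departing one must pass through a $c$-direction and then a $b$-direction. These are at least $\pi/3$ apart, so the path has length at least $\pi$. Thus the concatenation of the segment and the ray is a geodesic ray.
\end{proof}

\begin{prop}\label{prop negative}
The boundary $\bnd X_{\pi/3}$ is not path connected.
\end{prop}

\begin{proof}
The midline of $S_n$ divides $X$ into closed convex halves $X_n^-\ni x_0$ and $X_n^+$. The closed sets $\bnd X_n^\pm$ cover $\bnd X$ and intersect in the two poles of $S_n$. The geodesics constructed above cross the strips in order, so $X_{n+1}^+\subset X_n^+$. By compactness there is a point $\xi\in\bigcap_n\bnd X_n^+$.

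Suppose $\sigma$ is a path in $\bnd X$ from a pole of $S_0$ to $\xi$. It starts in every $\bnd X_n^-$. Let $\tau_n$ be the first time at which it lies in $\bnd X_n^+$. Then $\sigma(\tau_n)$ is a pole of $S_n$. The times $\tau_n$ are nondecreasing, so the points $\sigma(\tau_n)$ converge. But by Lemmas \ref{lem slopes} and \ref{lem poles}, the rays to these points start in $S_0$ with slopes alternately greater than $1/4$ and less than $-1/4$. This is a contradiction.
\end{proof}

\section{A Boundary Which Is Path Connected}\label{sec positive}

Now let $X=X_{\pi/2}$ and $Y=Y_{\pi/2}$, and let $x_0$ be a vertex of $Y$. Here $Y$ is a $\cat(0)$ square complex, and $\Lambda P_0=\bnd Y$ is not path connected \cite{CMT06}. We will verify condition (3) of Theorem \ref{thm lifting} by using the attached surfaces to pass from the poles of one $c$-block directly to the poles of the next.

Let $N\subset\bnd Y$ be the union of the boundaries of the blocks. Each block boundary is the suspension of a Cantor set, and blocks which share a wall share its boundary circle. So $N$ is path connected.

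Fix $\xi\in\bnd Y\setminus N$, and let $r$ be the ray from $x_0$ to $\xi$. It crosses infinitely many strips of each type, and each of these strips separates the earlier ones from the later ones. Consider the $n$th time that $r$ leaves a $d$-strip and next enters an $a$-strip. Let $L_n$ be the $c$-line through which it leaves and $L_n'$ the $b$-line through which it enters. These lines lie in one wall and meet at a vertex $z_n$.

The hyperplanes of $Y$ dual to $a$- and $c$-edges are pairwise disjoint, so they have a dual tree $T_1$. Likewise the $b$- and $d$-hyperplanes have a dual tree $T_2$. Write $q\mapsto(q^1,q^2)$ for the natural map $Y\to T_1\times T_2$, which is an isometric embedding for the $\ell^1$ metrics. For the $\cat(0)$ metric, each coordinate is $1$-Lipschitz and maps geodesics monotonically onto geodesics. A $c$-line maps isometrically into $T_1$ and to a point of $T_2$. For a $b$-line the roles are reversed. Set
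\[h_i(q)=\dist(x_0^i,q^i),\qquad I=\{q\in Y: q^1\in r^1,\ q^2\in r^2\},\]
where $r^i$ is the image of $r$ in $T_i$. The set $I$ is closed, and it contains $[x_0,q]$ whenever it contains $q$. A point of $I$ is determined by the values of $h_1$ and $h_2$. Since $r$ meets $L_n$ and $L_n'$, we have $z_n\in I$.

Along any ray from $x_0$ in $I$, one of $h_1,h_2$ is unbounded. So the ray crosses all the $a$-strips or all the $d$-strips crossed by $r$, and hence all the strips crossed by $r$. In particular it meets $L_n$, and afterwards it meets $L_n'$ at a point $q$ with
\begin{equation}\label{eq crossing}
h_1(q)=h_1(z_n),\qquad h_2(q)\ge h_2(z_n).
\end{equation}

The vertex $z_n$ divides $L_n$ into two rays, and $h_1$ is increasing along at least one of them. Call such a ray $L_n^+$, and call its endpoint $\zeta_n\in N$. Define
\[Q_n=\{e\in X:[x_0,e]\text{ meets }L_n^+\}.\]

\begin{lem}\label{lem converge}
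The sets $Q_n$ converge uniformly in $\overline X$ to a point $\xi'\in\bnd Y$, and $\xi'$ is joined to $\xi$ by a path in $\bnd Y$.
\end{lem}

\begin{proof}
If $y\in L_n^+$, then $y^2=z_n^2$ and $z_n^1\in[x_0^1,y^1]$. So $[x_0,y]$ contains a point $y'\in I$ with
\begin{equation}\label{eq below}
h_1(y')=h_1(z_n),\qquad h_2(y')\le h_2(z_n).
\end{equation}
Thus the geodesic from $x_0$ to any point of $Q_n$ passes through such a point. Since $h_1(z_n)\to\infty$, every accumulation point of the sets $Q_n$ is the end of a ray in $I$ which is a limit of segments $[x_0,y']$ satisfying \eqref{eq below}, with $n\to\infty$.

Suppose two different rays $r_1,r_2$ arise in this way. Parametrize geodesics from $x_0$ by $h_1+h_2$, which is strictly increasing along them. After exchanging the rays if necessary, $h_1(r_1(\tau_0))<h_1(r_2(\tau_0))$ for some $\tau_0$. Choose a segment $\gamma=[x_0,y']$ close enough to $r_1$ that it ends at a parameter $\tau_1>\tau_0$ and
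\[h_1(\gamma(\tau_0))<h_1(r_2(\tau_0)).\]
By \eqref{eq crossing} and \eqref{eq below}, the ray $r_2$ meets $L_n'$ at a parameter at least $\tau_1$. Therefore
\[h_1(r_2(\tau_1))\le h_1(z_n)=h_1(\gamma(\tau_1)).\]
So at some parameter in $(\tau_0,\tau_1]$, the points of $\gamma$ and $r_2$ have the same value of $h_1$, and hence also of $h_2$. Both lie in $I$, so they coincide. Uniqueness of geodesics gives $\gamma(\tau_0)=r_2(\tau_0)$, a contradiction. Hence there is only one accumulation point $\xi'$.

The rays to $\xi$ and $\xi'$ meet $L_n'$ at points $q_n,q_n'\in I$. Since $L_n'$ embeds isometrically in $T_2$,
\[\dist(q_n,q_n')=|h_2(q_n)-h_2(q_n')|\le\max\{\dist(x_0,q_n),\dist(x_0,q_n')\}.\]
So the comparison angle at $x_0$ between $q_n$ and $q_n'$ is at most $\pi/2$. Letting $n\to\infty$ gives $\angle(\xi,\xi')\le\pi/2$. Points of $\bnd Y$ at angle less than $\pi$ are joined by a geodesic of the angular metric, and such a geodesic is continuous in the cone topology \cite[II.9]{BH99}.
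\end{proof}

\begin{lem}\label{lem arcs}
There is an arc in $\bnd X$ from $\zeta_n$ to $\zeta_{n+1}$ which lies in the closure of $Q_n$.
\end{lem}

\begin{proof}
In $X/G_0$, the union of $\Sigma$ with the loops $a$ and $c$ is a closed surface of genus two. Let $E$ be the component of its preimage which contains $z_n$. It is a union of translates of the Cayley tree of $\langle a,c\rangle$ and copies of $\widetilde\Sigma$. Each of these is convex in its vertex space, and $E$ contains every gluing line which separates two of its points. So $E$ is a convex plane in $X$. A closed hyperbolic surface group acts on it geometrically, so $E\cup\bnd E$ is a closed disc with boundary circle $\bnd E$.

Let $T\subset E$ be the translate of the Cayley tree through $z_n$. It contains $L_n$. After crossing $L_n'$, the ray $r$ crosses one or more $a$-strips and reaches a wall $W$ of the same $b$-block, which it leaves by a $d$-strip. It then remains in the $c$-block of $W$ until it reaches $L_{n+1}$. So $L_{n+1}$ is parallel to the $c$-line $W\cap T$. Consequently there is a ray $r'$ in $T$ from $z_n$ to $\zeta_{n+1}$, and it begins with an $a$-edge.

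The geodesic line $L_n^+\cup r'$ cuts $E$ into two closed half-planes. Let $D$ be the one which misses $L_n\setminus L_n^+$. The limit set of $D$ is an arc from $\zeta_n$ to $\zeta_{n+1}$, so it suffices to show that $D\subset Q_n$.

Let $e\in D$. The plane $E$ contains $L_n$ and misses the interior of the $d$-strip through which $r$ reaches $L_n$. So $[x_0,e]$ crosses that strip and meets $L_n$ at a point $y$. If $y\in L_n^+$, we are done. Otherwise $[y,e]\subset E$ meets $L_n^+\cup r'$. Its subsegment from $y$ to this line lies in the convex tree $T$, and therefore passes through $z_n\in L_n^+$.
\end{proof}

\begin{prop}\label{prop positive}
The boundary $\bnd X_{\pi/2}$ is path connected.
\end{prop}

\begin{proof}
Let $O$ be a neighborhood of $\bnd Y$ in $\bnd X$, and let $\xi\in\bnd Y\setminus N$. By Lemma \ref{lem converge}, the arcs of Lemma \ref{lem arcs} converge uniformly to $\xi'$. For large $n$, concatenating them from the $n$th onward gives a path in $O$ from $\zeta_n\in N$ to $\xi'$, which we continue in $\bnd Y$ to $\xi$. Since $N$ is path connected, $\bnd Y=\Lambda P_0$ lies in one path component of $O$. By equivariance the same holds for the conjugates of $P_0$. The group $G_0$ is 1-ended and hyperbolic relative to these conjugates by Example \ref{ex surface}, so Theorem \ref{thm lifting} applies.
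\end{proof}

\begin{thm}\label{thm action}
The group $G_0$ acts geometrically on two 2-dimensional $\cat(0)$ spaces, one with path connected boundary and one without. For every $n\ge0$, the group $G_0\times\Z^n$ has a $\cat(0)$ boundary which is $n$-connected and one which is not.
\end{thm}

\begin{proof}
The first statement is Propositions \ref{prop negative} and \ref{prop positive}. The group $G_0\times\Z^n$ acts geometrically on $X_\alpha\times\R^n$, whose boundary is the $n$-fold suspension of $\bnd X_\alpha$. Suspension shifts reduced singular homology up by one degree, and the suspension of a path connected space is simply connected. By the Hurewicz theorem, this boundary is $n$-connected for $\alpha=\pi/2$. For $\alpha=\pi/3$ it has nonzero reduced homology in degree $n$, so it is not $n$-connected.
\end{proof}

\end{document}
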